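# A short proof of the Christensen–Isaksen duality between spectra and pro-spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Isaksen constructed a model structure on pro-spectra whose weak equivalences are the cohomotopy isomorphisms. They connected it to the opposite of the category of spectra by a zigzag of Quillen equivalences. We give a short proof of their theorem, including the existence of the model structures. The key point is that the colimit functor on ind-spectra has a *left* adjoint. Using it, the required factorizations are obtained by a pullback rather than a small object argument, and the zigzag can be replaced by a single Quillen equivalence.

## 1. Introduction

Let $\mathrm{Sp}$ be the category of symmetric spectra of simplicial sets, with its stable model structure. Fix a fibrant model $S$ of the sphere spectrum, and write $X^\vee=F(X,S)$ for the function spectrum. Put $\pi_nX=[S^n,X]$ and $\pi^nX=[X,S^n]$, computed in the stable homotopy category.

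The categories $\operatorname{pro}\mathrm{Sp}$ and $\operatorname{ind}\mathrm{Sp}$ consist of the small cofiltered, respectively filtered, diagrams of spectra, with

$$\operatorname{Hom}_{\rm pro}(X,Y)=\lim_t\operatorname*{colim}_s\operatorname{Hom}(X_s,Y_t),\qquad \operatorname{Hom}_{\rm ind}(X,Y)=\lim_s\operatorname*{colim}_t\operatorname{Hom}(X_s,Y_t).$$

A map has a property *essentially levelwise* if it is isomorphic to a natural transformation whose components have that property. A map of pro-spectra is a *$\pi^*$-equivalence* if it induces isomorphisms on $\operatorname{colim}_s\pi^nX_s$ for all $n\in\mathbb Z$. A map of ind-spectra is a *$\pi_*$-equivalence* if it induces isomorphisms on all $\operatorname{colim}_s\pi_nX_s$. The constant diagram functor $c\colon\mathrm{Sp}\to\operatorname{ind}\mathrm{Sp}$ is right adjoint to $\operatorname{colim}$.

**Theorem.**

**(a)** *There is a proper simplicial model structure on $\operatorname{pro}\mathrm{Sp}$ whose cofibrations are the essentially levelwise cofibrations and whose weak equivalences are the $\pi^*$-equivalences.*

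**(b)** *There is a proper simplicial model structure on $\operatorname{ind}\mathrm{Sp}$ whose fibrations are the essentially levelwise fibrations and whose weak equivalences are the $\pi_*$-equivalences.*

**(c)** *For these structures, both functors*

$$\operatorname{pro}\mathrm{Sp}\xrightarrow{\ (-)^\vee\ }(\operatorname{ind}\mathrm{Sp})^{\rm op}\xleftarrow{\ \ c\ \ }\mathrm{Sp}^{\rm op}$$

*are left adjoints of Quillen equivalences.*

**(d)** *The functor*

$$D\colon\operatorname{pro}\mathrm{Sp}\to\mathrm{Sp}^{\rm op},\qquad DX=\operatorname*{colim}_sX_s^\vee,$$

*is itself the left adjoint of a Quillen equivalence. Its right adjoint sends a cell spectrum to the diagram of duals of its finite subcomplexes.*

### Previous work

Parts (a)–(c) are due to Christensen and Isaksen [CI, Theorems 6.5, 7.5, 8.1, 8.5 and Corollary 8.6]. Their proof starts from the strict model structure of [EH, I1] and has two substantial stages.

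1. They prove a colocalization theorem for model categories that need not be cofibrantly generated. This uses a modified small object argument and results from [Hi, Chapter 5]. To apply it, they need cosmallness of pro-objects and the behaviour of essentially levelwise cofibrations under cofiltered limits.
2. They analyse that small object argument to describe the local objects in terms of nilpotent objects, and then identify the nilpotent spectra. The conclusion is that cofibrant ind-spectra are essentially levelwise homotopy-finite, so that Spanier–Whitehead duality applies to them.

I know of no other complete proof of (a)–(c). For $\infty$-categories, Spanier–Whitehead duality quickly identifies the opposite of spectra with pro-objects in finite spectra, and [BHH] compares model-categorical and $\infty$-categorical pro-categories. That route does not supply the model structure in (a). Blom and Moerdijk [BM] construct related model structures on pro-categories of *small* categories. Biedermann and Chorny [BC] give a different model for $\mathrm{Sp}^{\rm op}$, on small functors.

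### What is new

The proof below starts from the same background as [CI], listed in Section 2, and eliminates both stages. It consists of one elementary lemma, applied twice. It takes no infinite limits of pro-objects and needs no description of the local objects. No result of [CI] is used.

Part (d) strengthens the original statement. The two duality functors are described informally in [CI], but the equivalence proved there consists of two Quillen pairs pointing in opposite directions.

Several ingredients have antecedents. The left adjoint of $\operatorname{colim}$ is classical category theory [JJ]. Localizing at a derived unit is in the spirit of [BF] and [BC]; for combinatorial model categories, see [Lu, §A.3.7]. Factoring a cofibration by pulling back an approximation of its cofibre is a device from the theory of cotorsion pairs [Ho2].

## 2. Background

As in [I1], factorizations in a model category are not required to be functorial.

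**Model categories.** In a proper model category, pushouts along cofibrations are homotopy pushouts, and pullbacks along fibrations are homotopy pullbacks. These squares satisfy the usual pasting law [Hi, Chapter 13]. Total left derived functors of left Quillen functors between pointed model categories preserve homotopy cofibres. In a stable model category, homotopy pushout squares and homotopy pullback squares coincide, and a map is a weak equivalence if and only if its homotopy cofibre is zero [Ho1, §§6.4, 7.1]. The properties of being proper, stable and simplicial all pass to opposite categories.

**Spectra.** Call $K$ *finitely presentable* if $\operatorname{Hom}(K,-)$ preserves filtered colimits. We use four standard facts.

**(S1)** $\mathrm{Sp}$ is proper, stable and simplicial. It is cofibrantly generated by maps between finitely presentable spectra. The functor $(-)^\vee$ takes cofibrations to fibrations and trivial cofibrations to trivial fibrations [HSS, §§3.4, 5.3, 5.5]. We write $Q$ for a cofibrant replacement functor.

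**(S2)** Filtered colimits preserve fibrations, weak equivalences and the groups $\pi_n$.

Indeed, by (S1) they preserve fibrations and trivial fibrations. A levelwise weak equivalence of diagrams factors as a projective trivial cofibration followed by a levelwise trivial fibration, so its colimit is a weak equivalence. For $\pi_n$ we may therefore use fibrant spectra, where the claim reduces to the one for Kan complexes.

**(S3)** Every spectrum is a filtered colimit of finitely presentable spectra. Every spectrum is also weakly equivalent to a cell spectrum. A cell spectrum is the filtered union of its finite subcomplexes, and these are finitely presentable.

The first assertion is [AR, Theorem 1.11]: the free spectra $F_n\Delta[k]_+$ are finitely presentable and jointly detect isomorphisms. For the last, each attaching map has finitely presentable domain, so by induction it lands in a finite subcomplex.

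**(S4)** (Spanier–Whitehead duality.) For a finite cell spectrum $K$, the map $K\to(Q(K^\vee))^\vee$ adjoint to $Q(K^\vee)\to K^\vee$ is a weak equivalence.

This is the biduality map in the stable homotopy category. It is a natural transformation of exact functors and is invertible on spheres.

**Strict model structures** [I1, §4]. If $\mathcal C$ is a proper simplicial model category, then so is $\operatorname{pro}\mathcal C$. Its weak equivalences, cofibrations and trivial cofibrations are the essentially levelwise ones. Tensors and cotensors with finite simplicial sets are computed levelwise. Dually, $\operatorname{ind}\mathcal C=(\operatorname{pro}\mathcal C^{\rm op})^{\rm op}$ has a strict structure whose weak equivalences, fibrations and trivial fibrations are the essentially levelwise ones.

The strict structures on $\operatorname{pro}\mathrm{Sp}$ and $\operatorname{ind}\mathrm{Sp}$ are stable (compare [I2, Theorem 3.6]). Indeed, derived suspension and derived loops are given by endofunctors of $\mathrm{Sp}$ that preserve weak equivalences and are inverse up to zigzags of natural weak equivalences. These functors and zigzags can be applied levelwise.

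## 3. The lemma

**Lemma.** *Let $L\colon\mathcal M\rightleftarrows\mathcal N\colon R$ be a Quillen adjunction between proper stable model categories, with derived adjunction $(\mathbb L,\mathbb R)$. Suppose that the derived counit $\varepsilon\colon\mathbb L\mathbb R\to\mathrm{id}$ is an isomorphism. Let $W$ be the class of maps in $\mathcal M$ that $\mathbb L$ sends to isomorphisms.*

*Then $\mathcal M$ has a proper model structure $\mathcal M_W$ with the same cofibrations and with weak equivalences $W$. It is simplicial if $\mathcal M$ is, and $(L,R)$ is a Quillen equivalence between $\mathcal M_W$ and $\mathcal N$.*

*Proof.* Unqualified terms refer to the given model structures. The class $W$ contains the weak equivalences, is closed under retracts, and satisfies two-out-of-three. Call a map a *$W$-fibration* if it has the right lifting property with respect to all cofibrations in $W$. Trivial fibrations are $W$-fibrations, and $W$-fibrations are fibrations. We make three observations.

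**(1)** A map lies in $W$ if and only if $\mathbb L$ sends its homotopy cofibre to zero. Hence a side of a homotopy pushout square, or equivalently of a homotopy pullback square, lies in $W$ if and only if the opposite side does.

**(2)** Let $X\in\mathcal M$ be cofibrant and $E\in\mathcal N$ fibrant. A map $u\colon X\to RE$ lies in $W$ if and only if its adjoint $LX\to E$ is a weak equivalence. This is because the adjoint represents $\varepsilon_E\circ\mathbb Lu$.

**(3)** If $i\colon X\to Y$ is a cofibration in $W$, then $Li$ is a trivial cofibration. Indeed, $Li$ is a cofibration with cofibre $L(Y/X)$. Since $Y/X$ is cofibrant, this cofibre represents $\mathbb L(Y/X)$, which is zero by (1). By adjunction, $R$ takes fibrations to $W$-fibrations.

*Factorization.* First let $f\colon X\to Y$ be a cofibration. Choose a fibrant replacement $L(Y/X)\to E$. Its adjoint $u\colon Y/X\to RE$ lies in $W$ by (2). Choose a fibration $E'\to E$ with $E'\simeq *$. Since $E'$ is fibrant, $RE'\simeq *$. Form the diagram

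$$\begin{array}{ccccc}
X&\longrightarrow&*&&\\
\big\downarrow&&\big\downarrow&&\\
Z&\longrightarrow&A&\longrightarrow&RE'\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
Y&\longrightarrow&Y/X&\xrightarrow{\ \ u\ \ }&RE
\end{array}$$

in which the two lower squares are pullbacks, and $X\to Z$ is induced by $f$ and the zero map to $A$.

By (3), the three lower vertical maps are $W$-fibrations, so both lower squares are homotopy pullbacks. By (1), $A\to RE'$ lies in $W$, and hence so does $*\to A$.

The rectangle formed by the two left squares is a pushout along $f$, hence a homotopy pullback by stability. By the pasting law, the upper square is a homotopy pullback. So $X\to Z$ lies in $W$ by (1). We have factored $f$ as a map in $W$ followed by a $W$-fibration.

An arbitrary map is a cofibration followed by a trivial fibration, so it too factors as $pw$, with $w\in W$ and $p$ a $W$-fibration. Write $w=qj$, with $j$ a cofibration and $q$ a trivial fibration. Then $j$ is a cofibration in $W$ and $pq$ is a $W$-fibration, as required.

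*The remaining axioms.* Let $p$ be a $W$-fibration in $W$. Write $p=qj$, with $j$ a cofibration and $q$ a trivial fibration. Then $j\in W$, so $p$ has the right lifting property with respect to $j$ and is a retract of $q$. Thus the $W$-fibrations in $W$ are exactly the trivial fibrations. This gives the other factorization axiom and one lifting axiom. The other lifting axiom holds by definition. So $\mathcal M_W$ is a model category, and it is proper by (1).

The pair $(L,R)$ is a Quillen adjunction for $\mathcal M_W$ by (3), and a Quillen equivalence by (2).

Finally, suppose that $\mathcal M$ is simplicial. The only new case of the pushout-product axiom concerns a cofibration $X\to Y$ in $W$, and it suffices to pair it with the maps $\partial\Delta[n]\to\Delta[n]$. The pushout-product is a cofibration with cofibre $\Sigma^n(Y/X)$, so it lies in $W$ by (1). ∎

## 4. Proof of the theorem

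**Step 1: a left adjoint to the colimit.** Given a spectrum $E$, use (S3) to choose a filtered diagram $\ell E=\{K_\alpha\}$ of finitely presentable spectra with colimit $E$. Naturally in the ind-spectrum $Z$,

$$\operatorname{Hom}_{\rm ind}(\ell E,Z)=\lim_\alpha\operatorname*{colim}_t\operatorname{Hom}(K_\alpha,Z_t)\cong\lim_\alpha\operatorname{Hom}(K_\alpha,\operatorname{colim}Z)\cong\operatorname{Hom}(E,\operatorname{colim}Z).$$

So $\ell$ extends to a left adjoint of $\operatorname{colim}$, and *any* such diagram computes $\ell E$. The unit $E\to\operatorname{colim}\ell E$ is an isomorphism.

By (S2), $\operatorname{colim}$ takes strict fibrations to fibrations and strict weak equivalences to weak equivalences. Thus

$$\ell\colon\mathrm{Sp}\rightleftarrows\operatorname{ind}\mathrm{Sp}\colon\operatorname{colim}$$

is a Quillen adjunction for the strict structure, and its derived unit is an isomorphism.

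**Step 2: ind-spectra.** Pass to opposite categories, and apply the Lemma to the left Quillen functor

$$\operatorname{colim}\colon(\operatorname{ind}\mathrm{Sp})^{\rm op}\to\mathrm{Sp}^{\rm op}.$$

By (S2), the class $W$ consists of the $\pi_*$-equivalences. This proves (b), and shows that $(\ell,\operatorname{colim})$ is a Quillen equivalence for the structure in (b).

The functor $c$ preserves fibrations and weak equivalences. A map $Z\to cE$ is a $\pi_*$-equivalence exactly when its adjoint $\operatorname{colim}Z\to E$ is a weak equivalence. So $(\operatorname{colim},c)$ is also a Quillen equivalence. This is the right half of (c).

**Step 3: pro-spectra.** For a pro-spectrum $X$ and an ind-spectrum $Z$,

$$\operatorname{Hom}_{\rm ind}(Z,X^\vee)\cong\lim_t\operatorname*{colim}_s\operatorname{Hom}(Z_t\wedge X_s,S)\cong\operatorname{Hom}_{\rm pro}(X,Z^\vee).$$

Hence $(-)^\vee\colon\operatorname{pro}\mathrm{Sp}\to(\operatorname{ind}\mathrm{Sp})^{\rm op}$ is a left adjoint. By (S1), applied levelwise, it is left Quillen for the strict structures. Composing with Step 1 gives a Quillen adjunction for the strict structure,

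$$D\colon\operatorname{pro}\mathrm{Sp}\rightleftarrows\mathrm{Sp}^{\rm op}\colon P,\qquad DX=\operatorname{colim}X^\vee,\quad PE=(\ell E)^\vee.$$

Applying $Q$ levelwise gives a strict cofibrant replacement. Therefore, naturally in $X$,

$$\pi_{-n}D(QX)\cong\operatorname*{colim}_s\pi_{-n}\big((QX_s)^\vee\big)\cong\operatorname*{colim}_s\pi^nX_s.$$

So the derived functor of $D$ inverts exactly the $\pi^*$-equivalences.

We claim that the derived counit is an isomorphism. It suffices to check this at a cell spectrum $E$, which is fibrant in $\mathrm{Sp}^{\rm op}$. By Step 1 and (S3), we may take $\ell E$ to be the diagram $\{K\}$ of finite subcomplexes of $E$. Then $PE=\{K^\vee\}$. The derived counit, read in $\mathrm{Sp}$, is the map adjoint to $QPE\to PE$. By the two adjunction formulas above, it is the colimit of the biduality maps:

$$E=\operatorname*{colim}_KK\longrightarrow\operatorname*{colim}_K\big(Q(K^\vee)\big)^\vee=D(QPE).$$

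This is a weak equivalence by (S4) and (S2). The Lemma, applied to $(D,P)$, now proves (a) and (d).

**Step 4: the left half of (c).** Use the model structures of (a) and (b). The functor $(-)^\vee$ takes cofibrations of pro-spectra to fibrations of ind-spectra, since these classes are the strict ones. If $i$ is a trivial cofibration, then $\operatorname{colim}(i^\vee)=Di$ is a weak equivalence by (d), so $i^\vee$ is a $\pi_*$-equivalence. Hence the first functor in

$$\operatorname{pro}\mathrm{Sp}\xrightarrow{\ (-)^\vee\ }(\operatorname{ind}\mathrm{Sp})^{\rm op}\xrightarrow{\ \operatorname{colim}\ }\mathrm{Sp}^{\rm op}$$

is left Quillen. The second functor is a left Quillen equivalence by Step 2, and so is the composite by Step 3. Therefore the first also induces an equivalence of homotopy categories, and is a left Quillen equivalence. ∎
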